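\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Question}[Definition]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\rp}{\mathbb{R}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symplectic capacities of disc tangent bundles of\\ symmetric spaces and Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the Hofer--Zehnder capacity and the Gromov width of the unit disc tangent bundle of every compact symmetric space. Both equal the smaller of two numbers: the length of the shortest contractible closed geodesic and twice the length of the shortest closed geodesic. We also find the Hofer--Zehnder capacity for every Zoll manifold, and both capacities for all but finitely many lens spaces in each dimension. For general metrics we prove sharp bounds in terms of sectional curvature.
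\end{abstract}

\section{Introduction}
Let $(P,\omega)$ be a symplectic manifold. Call a smooth function $H:P\to[0,\infty)$ \emph{admissible} if it vanishes on a non-empty open set, equals $\max H$ outside a compact subset of the interior of $P$, and has no non-constant periodic orbit of period at most $1$. The Hofer--Zehnder capacity \cite{HZ94} is
$$
c_{HZ}(P,\omega)=\sup\{\max H\mid H\text{ admissible}\}.
$$
It is at least the Gromov width $c_G(P,\omega)$, the supremum of all $a$ such that the ball $B(a)=\{\pi|z|^2<a\}$ of the same dimension embeds symplectically into $P$.

Throughout, $N$ is a closed connected Riemannian manifold of dimension $n\ge2$. The metric identifies $TN$ with $T^*N$, and we give $D_rN=\{(x,v)\in TN\mid |v|<r\}$ the canonical symplectic form $\dd\lambda$. We write $l$ for the length of the shortest closed geodesic and $l_0\in(0,\infty]$ for the length of the shortest contractible one, iterates being allowed.

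\begin{Question}
How are $c_G(D_1N)$ and $c_{HZ}(D_1N)$ determined by the geometry of $N$?
\end{Question}

\noindent
The Hofer--Zehnder capacity is finite under various topological hypotheses \cite{Ir14,AFO17,FP17}, but exact values are rare. Bimmermann \cite{Bi23} proved that it equals $l$ for $\cp^n$ and $2l$ for $\rp^n$ with their standard metrics. She then treated Hermitian symmetric spaces \cite{Bi24}, and the simply connected symmetric $R$-spaces together with a few non-simply connected ones \cite{Bi25}. The remaining $R$-spaces are left there as an open problem. For flat tori the value is $2l$ by Benedetti--Bimmermann--Zehmisch \cite{BBZ23}, and ellipsoids in $\R^3$ were recently settled by Bimmermann--Sohn \cite{BS26}. For the Gromov width of $D_1S^2$ and $D_1\rp^2$ see Ferreira--Ramos \cite{FR22}.

Our main result is one formula for all compact symmetric spaces. By a \emph{symmetric quotient} we mean a manifold $M/\Gamma$, where $M$ is a compact Riemannian symmetric space and $\Gamma$ is a finite group of isometries acting freely.

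\begin{thm}\label{A}
Let $N$ be a compact symmetric space or, more generally, a homogeneous symmetric quotient. Then
$$
c_G(D_1N)=c_{HZ}(D_1N)=\min\{l_0,2l\}.
$$
If $N$ is a compact symmetric space with finite fundamental group and maximal sectional curvature $\kappa$, this number is $l_0=2\pi/\sqrt\kappa$.
\end{thm}

\noindent
The theorem applies to all compact connected Lie groups with bi-invariant metrics, all real Grassmannians, all exceptional symmetric spaces and all homogeneous spherical space forms. It also shows that the factor two for $\rp^n$ and the factor two for tori have different origins: the first is $l_0$ and the second is $2l$.

\begin{Remark}
For the round lens space $L(p;1)$ with $p\geq2$, Theorem \ref{A} gives $4\pi/p$. This contradicts \cite[Thm.\ 1.1]{BM24}, which asserts $c_{HZ}=2\pi$ for all odd $p$. Our upper bound can be confirmed independently. The free isometric circle action on $L(p;1)$ has non-contractible orbits of length $2\pi/p$, so its moment map has oscillation $4\pi/p$ on the disc bundle. By Irie's theorem \cite{Ir11}, this oscillation bounds $c_{HZ}$ from above.
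\end{Remark}

\noindent
The result of \cite{Bi23} also survives without any symmetry. Recall that $N$ is \emph{Zoll} if all its geodesics are simple, closed and of the same length.

\begin{thm}\label{B}
Every Zoll manifold satisfies $c_{HZ}(D_1N)=l_0$. This is $l$ if $N$ is simply connected and $2l$ otherwise.
\end{thm}

\noindent
Next let $N=L(p;q_1,\dots,q_m)=S^{2m-1}/\Gamma$ be a round lens space with $p=|\Gamma|\ge2$, and put
$$
\delta=\min_{\gamma\in\Gamma\setminus\{1\}}\max_{x}\operatorname{dist}(x,\gamma x)=2\pi\min_{0<k<p}\max_j\operatorname{dist}(kq_j/p,\Z).
$$

\begin{thm}\label{C}
Every lens space satisfies $\min\{\pi,2\delta\}\le c_G(D_1N)\le c_{HZ}(D_1N)\le2\delta$. In particular both capacities equal $2\delta$ if $\delta\le\pi/2$, which is the case whenever $p>4^m$.
\end{thm}

\begin{Remark}
For $L(k^2+1;1,k)$ with $k\ge4$ the common value is $2kl$, so homogeneity cannot be dropped from Theorem \ref{A}. Some restriction on $\delta$ is needed as well. For $L(5;1,2)$ we have $2\delta=8\pi/5$, while the volume forces $c_G\le2\pi(2/5)^{1/3}<8\pi/5$.
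\end{Remark}

\noindent
For general metrics we obtain a comparison theorem. Both of its bounds are attained by the round $S^n$ and $\rp^n$.

\begin{thm}\label{D}
Let $\kappa>0$.
\begin{itemize}
\item[(i)] If $\sec\le\kappa$, then $c_G(D_1N)\ge\min\{2\pi/\sqrt\kappa,\,2l\}$.
\item[(ii)] If $\sec\ge\kappa$ and $n\ge4$, then $c_{HZ}(D_1N)\le2\pi/\sqrt\kappa$.
\end{itemize}
\end{thm}

\noindent
We do not determine the Gromov width of a general Zoll manifold, or the capacities of all inhomogeneous quotients. Nor do we decide whether $c_{HZ}(D_1N)$ is always finite, which is open already for orientable surfaces of higher genus \cite{OP26}.

As in \cite{Bi23,Bi25}, the upper bounds for symmetric spaces come from holomorphic spheres in a compactification. Those papers identify the compactification explicitly, which is what restricts them to $R$-spaces. We only use that $TN$ is an affine variety on which $|v|$ is well approximated by Fubini--Study potentials. An argument of Koll\'ar and Ruan then replaces the computation of Gromov--Witten invariants. For the lower bounds we embed balls instead of studying billiards.

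\medskip\noindent
\textbf{Outline.} Section \ref{sec:comp} constructs the compactifications and Section \ref{sec:up} derives the upper bounds in Theorems \ref{A} and \ref{C}. Section \ref{sec:low} proves Theorem \ref{D}(i) and completes these two theorems. Section \ref{sec:zoll} proves Theorems \ref{B} and \ref{D}(ii) by Floer homology.

\section{Compactifications}\label{sec:comp}
In this section $N=M/\Gamma$ is a symmetric quotient and $\rho(x,v)=|v|$. We normalize $\dd^c$ so that $\ddc\phi=(\phi_{ss}+\phi_{tt})\,\dd s\wedge\dd t$ in a complex coordinate $s+it$.

\subsection{The tangent bundle as an affine variety}
Write $M=G/K$, where $G$ is the identity component of the isometry group. Let $\sigma$ be the involution of $G$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. Fix an invariant inner product on $\mathfrak g$ which restricts to the metric on $\mathfrak p$. The polar map
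$$
TM=G\times_K\mathfrak p\longrightarrow G_\C/K_\C,\qquad [g,v]\mapsto g\exp(iv)K_\C,
$$
is a diffeomorphism onto a smooth affine variety. It induces the \emph{adapted complex structure} on $TM$, which has the following properties \cite{GS91,LS91,Sz91}.
\begin{itemize}
\item[(a)] For every geodesic $\gamma$, the map $s+it\mapsto(\gamma(s),t\dot\gamma(s))$ is holomorphic.
\item[(b)] The function $\rho^2$ is strictly plurisubharmonic, and $\dd^c(\rho^2/2)=-\lambda$.
\end{itemize}
The regular functions on $TM$ are the holomorphic extensions of finite sums of Laplace eigenfunctions. They are matrix coefficients of $G_\C$, so each of them is bounded by $e^{C(1+\rho)}$ for some $C$.

By (a), the differential of a totally geodesic isometric immersion agrees near the zero section with the holomorphic extension of the immersion. Being real analytic, it is holomorphic everywhere. In particular $\Gamma$ acts holomorphically on $TM$. The action is free, and it is algebraic because it preserves eigenfunctions. Hence $TN=TM/\Gamma$ is a smooth affine variety on which (a) and (b) hold.

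For the unit sphere the variety is the quadric $\{\sum z_j^2=1\}$, with $z=\cosh|v|\,x+i\sinh|v|\,v/|v|$. There $|z|^2=\cosh2\rho$, and so
\begin{equation}\label{quadric}
\rho=\log|z|+O(1).
\end{equation}

\begin{Lemma}\label{lem:disc}
The function $\phi_0=\sqrt{1+\rho^2}$ is strictly plurisubharmonic, and $\Psi(x,v)=(x,-v/\phi_0)$ is a symplectomorphism $(TN,\ddc\phi_0)\to(D_1N,\dd\lambda)$.
\end{Lemma}
\begin{proof}
The map $\Psi$ is a diffeomorphism, and $\dd^c\phi_0=-\lambda/\phi_0=\Psi^*\lambda$ by (b). So the $(1,1)$-form $\ddc\phi_0$ is nowhere degenerate. It is positive along the zero section, hence everywhere.
\end{proof}

\begin{Lemma}\label{lem:pot}
For every $\eps>0$ there are a closed algebraic embedding $F:TN\to\C^k$ and constants $c,C>0$ such that $\psi=c\log(1+|F|^2)$ satisfies
$$
(1+\eps)\rho-C\le\psi\le(1+2\eps)\rho+C.
$$
\end{Lemma}
\begin{proof}
Let $\Pi$ be the sum of all irreducible unitary representations of $G$ whose highest weight has norm at most $R$. Every point of the dominant chamber lies within a bounded distance of a dominant weight, and every element of $\mathfrak g$ is conjugate into this chamber. Hence there is $C_0$, independent of $R$, such that for each $v\in\mathfrak g$ the largest eigenvalue of the Hermitian operator $i\Pi_*(v)$ lies between $(R-C_0)|v|$ and $R|v|$. The regular map $F_0(gK_\C)=\Pi(g\sigma(g)^{-1})$ sends $[g,v]\in TM$ to $\Pi(g)\Pi(\exp 2iv)\Pi(\sigma(g))^{-1}$. In the operator norm we therefore have
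$$
2(R-C_0)\rho\le\log\|F_0\|\le2R\rho.
$$

To pass to the quotient let $q=|\Gamma|$. For each matrix entry $f$ of $F_0$ and $1\le j\le q$, let $e_j(f)$ be the $j$-th elementary symmetric function of the $f\circ\gamma$, $\gamma\in\Gamma$. These are regular functions on $TN$. By the usual bounds for the roots of a polynomial, $\max_j|e_j(f)|^{1/j}$ and $\max_\gamma|f\circ\gamma|$ agree up to constant factors. Since $\rho$ is $\Gamma$-invariant, the map $F_1$ with components $e_j(f)^{q!/j}$ satisfies
$$
2q!(R-C_0)\rho-O(1)\le\log|F_1|\le2q!R\rho+O(1).
$$
Fix a closed algebraic embedding $F_2$ of $TN$, independent of $R$. Then $|F_2|\le e^{C_1(1+\rho)}$ for some $C_1$. Choose $R>C_1$ so large that $1\le R/(R-C_0)\le(1+2\eps)/(1+\eps)$, and put $F=(F_1,F_2)$ and $c=(1+\eps)/(4q!(R-C_0))$.
\end{proof}

\subsection{Projective models}
\begin{Definition}
A \emph{cylinder of growth $a$} is a non-constant holomorphic map $w:\C/\Z\to TN$ for which there are $a_\pm\ge0$ with $a_++a_-=a$ and a constant $C$ such that
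$$
\rho(w(s\pm it))\le a_\pm t+C\qquad\text{for all }s\in\R,\ t\ge0.
$$
\end{Definition}

\begin{Theorem}\label{thm:comp}
For $0<\eps<1$ there are a smooth projective variety $X$ containing $TN$ as a Zariski open set, a very ample divisor $D$ supported in $X\setminus TN$, a compact domain $W\subset TN$, and closed forms $\omega_\tau$ on $X$ depending affinely on $\tau\ge0$, such that:
\begin{itemize}
\item[(i)] for small $\tau>0$ the form $\omega_\tau$ is K\"ahler, and $(W,\omega_\tau)$ is symplectomorphic to the closure of $D_{1-\eps}N$;
\item[(ii)] every cylinder of growth $a$ extends to a holomorphic sphere in $X$ of $\omega_0$-area at most $(1+2\eps)a$.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $W=\Psi^{-1}(\overline{D_{1-\eps}N})$, and take $F$ and $\psi$ from Lemma \ref{lem:pot}. After subtracting a constant from $\psi$ we have $\psi<\phi_0-1$ on $W$, while $\psi>\phi_0+1$ outside a compact set. A regularized maximum $\phi$ of $\phi_0$ and $\psi$ \cite[I.5.18]{De} is then smooth and strictly plurisubharmonic. It equals $\phi_0$ near $W$ and $\psi$ outside a compact set. In particular $\phi\le(1+2\eps)\rho+O(1)$.

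By Hironaka's theorem, the closure of $F(TN)$ in $\cp^k$ has a resolution $X$ obtained by blowing up centres at infinity. A large multiple of the pulled back hyperplane at infinity, minus a suitable combination of exceptional divisors, is ample. Let $D$ be a very ample multiple of it. Near infinity $\ddc\phi$ is a multiple of the pulled back Fubini--Study form. It therefore extends to a smooth closed $(1,1)$-form $\omega_0\ge0$ on $X$, which is positive on $TN$.

Let $\eta$ be a K\"ahler form which is the curvature of a metric on $\mathcal O(D)$. This bundle is trivial over $TN$, so $\eta=\ddc u$ there. Choose $\chi\in C_c^\infty(TN)$ equal to $1$ near $W$ and set
$$
\omega_\tau=\omega_0+\tau\big(\eta-\ddc(\chi u)\big).
$$
For small $\tau>0$ this form is positive on the support of $\chi$ because $\omega_0$ is, and positive elsewhere because $\eta$ is. On $W$ it equals $\ddc\phi_0$. This proves (i).

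If $w$ has growth $a$, then $F\circ w$ grows at most exponentially in $|t|$. Its components are thus Laurent polynomials in $e^{2\pi i(s+it)}$, and $w$ extends to a morphism $\cp^1\to X$. The mean $\bar\phi(t)=\int_0^1\phi(w(s+it))\,\dd s$ is convex, and $\bar\phi(\pm t)\le(1+2\eps)a_\pm t+O(1)$ for $t\geq 0$. Hence
\[
\int w^*\omega_0=\bar\phi'(+\infty)-\bar\phi'(-\infty)\le(1+2\eps)a.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:up}
We use Lu's extension of the theorem of Hofer and Viterbo \cite{HV92}.

\begin{Theorem}[{Lu \cite[Prop.\ 1.7 and Thm.\ 1.10]{Lu06}}]\label{thm:lu}
Let $(X,\omega)$ be a closed symplectic manifold of dimension at least four, and let $W\subset X$ be a compact submanifold of codimension zero with connected boundary. Let $\alpha\in H_*(X;\Q)$ be represented by a cycle in $X\setminus W$. If some genus zero Gromov--Witten invariant $\langle pt,\alpha,\beta_1,\dots,\beta_j\rangle_A$ with $j\ge1$ and $A\neq0$ is non-zero, then $c_{HZ}(W,\omega)\le\omega(A)$.
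\end{Theorem}

\noindent
The non-vanishing argument in the next proof is due to Koll\'ar and Ruan \cite{Ko98,Ru99}. We recall it because we need to keep track of the area. For the related use of minimal rational curves to bound Gromov widths, see \cite{BoS26} and the work of Bonala and Cupit-Foutou cited there.

\begin{Theorem}\label{thm:up}
Let $N$ be a symmetric quotient. If every point of the zero section lies on a cylinder of growth $a$, then $c_{HZ}(D_1N)\le a$.
\end{Theorem}
\begin{proof}
Fix $\eps$ and take $X,D,W,\omega_\tau$ from Theorem \ref{thm:comp}. There is a countable union $Z$ of proper subvarieties of $X$ such that every non-constant morphism $u:\cp^1\to X$ through a point outside $Z$ is free, that is, $H^1(u^*TX\otimes\mathcal O(-1))=0$ \cite[II.3.11]{Ko96}. The zero section is real analytic and totally real of maximal dimension, so it meets each proper subvariety in a null set. Choose $x_0\in N\setminus Z$.

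By hypothesis and Theorem \ref{thm:comp}(ii), for small $\tau>0$ there is a rational curve through $x_0$ of $\omega_\tau$-area at most $(1+3\eps)a$. Fix such a $\tau$. By Gromov compactness there is a rational curve through $x_0$ of least $\omega_\tau$-area. Let $A$ be its class.

Any genus zero stable map in class $A$ through $x_0$ has a non-constant component through $x_0$. By minimality this is the only non-constant component, and it is not multiply covered. It is free because $x_0\notin Z$. So all these stable maps are regular, also with respect to the point constraint. Those with a single marked point, sent to $x_0$, form a non-empty compact complex manifold $\mathcal M$ of dimension $d=c_1(A)-2$.

Embed $X$ in a projective space by $D$, and let $\beta$ be the class of a linear section of codimension two. By regularity and Bertini's theorem, the invariant $\langle pt,\beta,\dots,\beta\rangle_A$ with $d$ copies of $\beta$ is a transverse count, with positive signs, of curves in $\mathcal M$ meeting $d$ general such sections. This count is not empty. Indeed, only finitely many elements of $\mathcal M$ have a given image. So a closed subfamily of positive dimension sweeps out a projective variety of dimension at least two, which meets every linear section of codimension two. Each of the $d$ conditions thus leaves a non-empty family and lowers the dimension by at most one. By the divisor axiom,
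$$
\langle pt,[D],[D],\beta,\dots,\beta\rangle_A>0.
$$
The support of $D$ misses $W$, and $\partial W$ is connected since $n\ge2$. Theorem \ref{thm:lu} gives
$$
(1-\eps)\,c_{HZ}(D_1N)\le c_{HZ}(W,\omega_\tau)\le\omega_\tau(A)\le(1+3\eps)a.
$$
Now let $\eps\to0$.
\end{proof}

\noindent
We apply this to three families of cylinders.

\medskip\noindent
\textbf{Complexified geodesics.} Let $\gamma:\R/\Z\to N$ be a closed geodesic of length $l$. By (a), $w(s+it)=(\gamma(s),t\dot\gamma(s))$ is holomorphic, and $\rho\circ w=l|t|$. If $N$ is homogeneous, such a geodesic passes through every point. Hence
\begin{equation}\label{up1}
c_{HZ}(D_1N)\le2l.
\end{equation}

\noindent
\textbf{Lines in complexified spheres.} By Helgason \cite[Ch.\ VII, \S11]{He78}, a simply connected irreducible compact symmetric space of maximal curvature $\kappa$ contains a totally geodesic $2$-sphere of constant curvature $\kappa$, and its shortest closed geodesic has length $2\pi/\sqrt\kappa$. The universal cover of a symmetric quotient $N$ is a product of such spaces and a Euclidean space. So if $\kappa$ is the maximal curvature of $N$, then
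\begin{equation}\label{l0}
l_0=2\pi/\sqrt\kappa,
\end{equation}
where both sides are infinite if $N$ is flat.

Suppose $\kappa>0$. Then every point of $N$ lies on a totally geodesic isometric immersion of the round sphere of curvature $\kappa$. Its differential is a holomorphic map $TS^2\to TN$ which preserves $\rho$. In the quadric $TS^2$ consider the line
$$
w=(1,\zeta,i\zeta),\qquad \zeta=e^{2\pi i(s+it)}-1,
$$
which passes through the real point $(1,0,0)$. By \eqref{quadric}, rescaled to curvature $\kappa$, it is a cylinder with $a_+=0$ and $a_-=2\pi/\sqrt\kappa$. Rotating it and mapping it to $TN$, we reach every point of the zero section. Hence
\begin{equation}\label{up2}
c_{HZ}(D_1N)\le l_0.
\end{equation}

\noindent
\textbf{Complexified rotations.} Let $N=S^{2m-1}/\Gamma$ be a lens space and let $\gamma\in\Gamma$ realize $\delta$. Write $\gamma=e^\xi$ with $\xi\in\mathfrak{so}(2m)$ of operator norm $\delta$. For $x\in S^{2m-1}$, the curve $w(z)=e^{z\xi}x$, $z\in\C$, lies in the quadric and satisfies $w(z+1)=\gamma w(z)$ and $|w(s+it)|\le e^{\delta|t|}$. It is not constant, since $\gamma x\ne x$. By \eqref{quadric} it descends to a cylinder of growth $2\delta$ in $TN$. Hence
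\begin{equation}\label{up3}
c_{HZ}(D_1N)\le2\delta.
\end{equation}

\section{Lower bounds}\label{sec:low}
We recognize balls by the following special case of a result of Karshon and Tolman.

\begin{Lemma}[{\cite[Prop.\ 2.8]{KT05}}]\label{lem:kt}
Let $\Phi:P\to[0,\infty)$ be a smooth proper function on a connected symplectic manifold, whose flow is $1$-periodic. Suppose that $\Phi$ has exactly one critical point, and that $\Phi=\pi|z|^2+O(|z|^3)$ in Darboux coordinates there. Then $\{\Phi<a\}$ is symplectomorphic to $B(a)$ for every $a>0$.
\end{Lemma}

\subsection{Comparison with a hemisphere}
The case $n=2$ of the next lemma is due to Ferreira and Ramos \cite{FR22}. The Hamiltonian in its proof is a reparametrization of the classical harmonic oscillator on the sphere.

\begin{Lemma}\label{lem:hemi}
Let $S^n_+$ be an open hemisphere of the unit sphere. Then $c_G(D_1S^n_+)\ge2\pi$.
\end{Lemma}
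\begin{proof}
Let $h>0$ be the height function on $S^n_+$. For $0<\eps<1$ consider
$$
I=\sqrt{|p|^2+\eps^2/h^2}\qquad\text{on }T^*S^n_+.
$$
The complement of a great $S^{n-1}$ in the round $S^{n+1}$ is $S^n_+\times S^1$ with the metric $g+h^2\dd\varphi^2$. So $I$ is the reduction, at angular momentum $p_\varphi=\eps$, of the Hamiltonian generating the unit speed geodesic flow of $S^{n+1}$. Great circles with $p_\varphi\ne0$ avoid the removed sphere. Therefore $\Phi=2\pi(I-\eps)$ has a $1$-periodic flow.

The function $\Phi$ is proper, and its only critical point is the zero covector at the pole. In normal coordinates $y$ there, $\Phi=\pi(|p|^2/\eps+\eps|y|^2)$ up to higher order terms. By Lemma \ref{lem:kt}, the set $\{I<1\}\subset D_1S^n_+$ is symplectomorphic to $B(2\pi(1-\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(i)]
Put $r=\min\{\pi/(2\sqrt\kappa),\,l/2\}$. By Klingenberg's lemma the injectivity radius is at least $r$. Let $S$ be the open hemisphere of constant curvature $(\pi/2r)^2\ge\kappa$. It is a geodesic ball of radius $r$. Identifying normal coordinates gives a diffeomorphism $f$ from $S$ onto a geodesic ball in $N$, and $|\dd f(v)|\ge|v|$ by Rauch's comparison theorem. The cotangent lift $p\mapsto p\circ(\dd f)^{-1}$ therefore does not increase norms, so it embeds $D_1S$ symplectically into $D_1N$. Rescaling Lemma \ref{lem:hemi} by the factor $2r/\pi$ gives $c_G(D_1N)\ge4r$.
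\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{D}(i) and \eqref{l0} we have $c_G(D_1N)\ge\min\{l_0,2l\}$; in the flat case let $\kappa\to0$. The upper bounds \eqref{up1} and \eqref{up2} match this.

Now let $N=G/K$ be symmetric with finite fundamental group, so that $\mathfrak g$ is semisimple. Let $\gamma:[0,1]\to N$ be a shortest closed geodesic, starting at the base point with velocity $v\in\mathfrak p$. Since $v$ is not central, there is $\xi\in\mathfrak k$ with $[\xi,v]\ne0$. The Killing field of $\xi$ restricts to a non-zero Jacobi field along $\gamma$ which vanishes at both ends. Hence $l\ge\pi/\sqrt\kappa$, that is, $2l\ge l_0$.
\end{proof}

\subsection{Lens spaces}
\begin{proof}[Proof of Theorem \ref{C}]
The upper bound is \eqref{up3}. If $p>4^m$, two elements of $\Gamma$ lie in the same one of $4^m$ cubes of side $\pi/2$ covering the diagonal torus, so $\delta\le\pi/2$. It remains to prove the lower bound.

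Let $\Sigma=\{r\in S^{m-1}\mid r_j>0\text{ for all }j\}$ and
$$
U=\{(r_1e^{i\theta_1},\dots,r_me^{i\theta_m})\mid r\in\Sigma,\ |\theta_j|<\delta/2\}\subset S^{2m-1}.
$$
Every $\gamma\ne1$ rotates some coordinate by an angle in $[\delta,2\pi-\delta]$, so $\gamma U\cap U=\emptyset$. Thus $D_1U$ embeds into $D_1N$. If $y$ and $\mu_j$ denote the momenta dual to $r$ and $\theta_j$, then
$$
D_1U=\Big\{|y|^2+\sum\mu_j^2/r_j^2<1\Big\}\subset T^*\Sigma\times\big((-\delta/2,\delta/2)\times\R\big)^m.
$$
Fix a small $\eps>0$. Sending concentric circles to nested, almost rectangular loops gives an area preserving embedding $w\mapsto(\theta,\mu)$ of the unit disc into $(-\delta/2,\delta/2)\times\R$ with $2\delta|\mu|\le\pi|w|^2+\eps$; see \cite[\S3.1]{Sch05} for this standard construction. On $T^*\Sigma\times\C^m$ define
$$
\nu_j=\frac{\pi|w_j|^2+\eps}{2\delta},\qquad \nu=\sum\nu_j,\qquad I=\sqrt{|y|^2+\sum\nu_j^2/r_j^2}.
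$$
Applying the embedding in each factor $\C$ sends $\{I<1,\ |w|<1\}$ symplectically into $D_1U$, because $|\mu_j|\le\nu_j$.

Put $J=\pi(I-\nu)$ and $\Phi=J+\pi|w|^2$. By the Cauchy--Schwarz inequality $J\ge0$, with equality exactly when $y=0$ and $r_j^2=\nu_j/\nu$. We check the hypotheses of Lemma \ref{lem:kt} for $\Phi$.

\emph{Properness.} A bound on $\Phi$ bounds $w$ and $I$. It therefore bounds $y$ and keeps $r_j\ge\nu_j/I$ away from zero.

\emph{Periodicity.} Where all $w_j\neq0$, the $\nu_j$ and suitably scaled arguments $\vartheta_j$ of the $w_j$ are action--angle coordinates. In these coordinates the equations of motion of $I$ are those of a unit speed great circle $z_j=r_je^{i\vartheta_j}$ in $S^{2m-1}$ with angular momenta $\nu_j>0$. Each $z_j(t)$ runs counterclockwise around an ellipse, and $z(t+\pi)=-z(t)$. So after time $\pi$ the point $(r,y)$ has returned and each real angle $\vartheta_j$ has increased by exactly $\pi$. The commuting flow of $-\pi\nu$ undoes this increase. Hence the time-one map of $J$ is the identity on a dense set, and so everywhere. Since $J$ commutes with $\pi|w|^2$, the flow of $\Phi$ is $1$-periodic.

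\emph{Critical points.} The derivatives of $\Phi$ in $(r,y)$ vanish only if $y=0$ and $r_j^2=\nu_j/\nu$. There $J$ is minimal, so $\dd J=0$, and $\dd\Phi=0$ forces $w=0$. Let $r^0$ and $\nu^0$ be the values of $r$ and $\nu$ at this point. The Hessian of $\sum\nu_j^2/r_j^2$ on $\Sigma$ at $r^0$ is $8(\nu^0)^2$ times the metric, and the zero set of $J$ is tangent to the factor $\C^m$. So up to higher order terms
$$
\Phi=\pi\Big(\frac{|y|^2}{2\nu^0}+2\nu^0|r-r^0|^2+|w|^2\Big),
$$
which is $\pi|z|^2$ after a linear symplectic change of coordinates.

Finally let $b=\min\{\pi,2\delta\}$. Then $I=J/\pi+\nu\le\Phi/b+m\eps/(2\delta)$. The ball $\{\Phi<b(1-m\eps/(2\delta))\}$ therefore lies in $\{I<1,\ |w|<1\}$, and so embeds into $D_1N$. Let $\eps\to0$.
\end{proof}

\section{Metrics without symmetry}\label{sec:zoll}
Here no algebraic compactification is available, and we use Floer homology. The approach follows Irie \cite{Ir14} and Frauenfelder--Pajitnov \cite{FP17}. What we add is control of the action at which the fundamental class dies.

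\subsection{A Floer theoretic upper bound}
Let $N$ be simply connected. Let $\Lambda$ be its free loop space and $\Lambda^a$ the set of loops of energy at most $a^2/2$. Suppose $a>0$ is not the length of a closed geodesic. Let $H_a$ be a smooth convex function of $|v|$ which vanishes for $|v|\le1$ and is linear of slope $a$ for $|v|\ge1+\eta$, where $\eta>0$ is small.

All homology has rational coefficients. Floer homology is twisted by the transgression of $w_2(N)$ and graded like the homology of $\Lambda$. We put $SH_*=\varinjlim HF_*(H_a)$. For small $a$ we have $HF_*(H_a)\cong H_*(N)$. We write $e$ for the class $[N]$ and for its images under continuation.

We also use the $S^1$-equivariant groups $HF^{S^1}_*$ and $SH^{S^1}_*$ of \cite{BO17}. They are computed by a complex $CF_*\otimes H_*(BS^1)$, filtered by the degree in $BS^1$, whose graded pieces are copies of $CF_*$ shifted upwards. The natural map $HF_*\to HF_*^{S^1}$ kills the image of the BV operator $\Delta$. We quote three facts.
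\begin{itemize}
\item[(V1)] There are isomorphisms $HF_*(H_a)\cong H_*(\Lambda^a)$ under which continuation maps correspond to inclusions \cite{Vi,AS06,We06,CHO23}.
\item[(V2)] There is an isomorphism $SH_*\cong H_*(\Lambda)$ under which $\Delta$ corresponds to the operator induced by rotating loops \cite{Ab15}.
\item[(V3)] The image of $e$ in $SH_n^{S^1}$ is zero. This follows from the equivariant Viterbo isomorphism and Goodwillie's theorem; see \cite{FP17,Zh22}.
\end{itemize}
The last fact is needed only for Theorem \ref{D}(ii).

\begin{Lemma}\label{lem:floer}
If the image of $e$ in $HF_n^{S^1}(H_a)$ is zero, then $c_{HZ}(D_1N)\le a$.
\end{Lemma}
\begin{proof}
Suppose $H$ is admissible with $\max H>a$. Let $F=H-\max H$, extended by zero to $TN$. Choose $\eta$ and a regular value $b$ of $-F$ with $(1+\eta)a<b<\max H$. Let $H_\eps=(\eps/a)H_a$ with $\eps$ very small.

The action of a loop $\gamma$ for a Hamiltonian $L$ is $\int\gamma^*\lambda-\int L(\gamma)\,\dd t$. A superscript ${>b}$ denotes the quotient by the generators of action less than $b$. As usual, the groups of a degenerate Hamiltonian are defined by a small perturbation. Monotone continuation gives a commutative square
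$$
\begin{array}{ccc}
HF^{S^1}_n(F+H_\eps)&\longrightarrow&HF^{S^1}_n(F+H_a)\\[2pt]
\downarrow&&\downarrow\\[2pt]
HF^{S^1,>b}_n(F+H_\eps)&\longrightarrow&HF^{S^1,>b}_n(F+H_a).
\end{array}
$$
Since $F$ has compact support, the top map is identified with $HF_n^{S^1}(H_\eps)\to HF_n^{S^1}(H_a)$. It therefore kills $e$.

The $1$-periodic orbits in $\{|v|\ge1\}$ have action at most $(1+\eta)a<b$. So the orbits of action greater than $b$ lie in $\{-F>b\}$, where the two Hamiltonians agree and can be perturbed in the same way. The continuation map between the quotient complexes is then triangular with ones on the diagonal. Hence the bottom map is an isomorphism, and the left map kills $e$.

For $0<s\le1$, admissibility implies that $sF+H_\eps$ has only constant $1$-periodic orbits. Its action spectrum is $s$ times the set of critical values of $-F$, so it does not contain $sb$. By the homotopy invariance of filtered Floer homology, the maps
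$$
HF^{S^1}_*(sF+H_\eps)\to HF^{S^1,>sb}_*(sF+H_\eps)
$$
are isomorphic for all $s\in(0,1]$, compatibly with $e$. For small $s$ and $\eps$ they are computed by Morse theory. With $W=\overline{D_1N}$, they become the restriction map
$$
H_{*+n}(W,\partial W)\otimes H_*(BS^1)\to H_{*+n}(W,\{-F\le b\})\otimes H_*(BS^1),
$$
and $e$ becomes $[W,\partial W]\otimes[pt]$. Its image is not zero, because $\{-F>b\}$ is a non-empty open subset of the interior of $W$. This is a contradiction.
\end{proof}

\subsection{Zoll manifolds}
\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that $N$ is not simply connected, and fix $x\in N$. A shortest loop in a non-trivial class of $\pi_1(N,x)$ is an iterate of a prime closed geodesic. Its lift minimizes length and has a conjugate point at time $l$, so the loop is prime. All prime geodesics through $x$ are homotopic. Hence $\pi_1(N)=\Z_2$, and in the universal cover all geodesics from a lift of $x$ minimize until they meet at the other lift. The cover is thus a wiedersehen manifold, which is a round sphere by the theorem of Green, Berger, Kazdan, Weinstein and Yang \cite{Be78,Ya80}. So $N$ is a round $\rp^n$, and Theorem \ref{A} gives $c_{HZ}=l_0=2l$.

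Now let $N$ be simply connected. The function $l|v|$ generates a free circle action off the zero section. Composing it with cut-off functions of slope less than one gives $c_{HZ}(D_1N)\ge l$, as in \cite{Bi23}. For the reverse inequality fix $l<a<2l$.

Let $\mu$ be the index of the prime geodesics. By the Bott--Samelson theorem \cite[Ch.\ 7]{Be78}, $\mu\ge1$, the manifold $N$ is $\mu$-connected, and
$$
H^*(N)=\Q[x]/(x^{m+1}),\qquad\deg x=\mu+1,\qquad n=m(\mu+1).
$$
Here $m=1$ if $\deg x$ is odd. The energy on $\Lambda$ is Morse--Bott. The $k$-fold geodesics form a copy of the unit sphere bundle $SN$, of index $k\mu+(k-1)(n-1)$. For $k\ge2$ this is at least $n+1$, so
\begin{equation}\label{conn}
H_j(\Lambda^a)\to H_j(\Lambda)\quad\text{is bijective for }j\le n-1\text{ and surjective for }j=n.
\end{equation}
The negative bundle for $k=1$ is orientable. For $n\ge3$ this holds because $SN$ is simply connected. For $n=2$ the bundle is spanned by the oriented unit normal multiplied by the positive first eigenfunction of the Jacobi operator. The evaluation map $\ev$ retracts $\Lambda^a$ onto $N$, so the Thom isomorphism gives
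\begin{equation}\label{split}
H_j(\Lambda^a)\cong H_j(N)\oplus H_{j-\mu}(SN),
\end{equation}
and likewise in cohomology.

\emph{Step 1: $H_n(\Lambda^a)\cong H_n(\Lambda)$ is spanned by $[N]$.} Consider the Gysin sequence
$$
H_{n-\mu+1}(N)\to H_{1-\mu}(N)\to H_{n-\mu}(SN)\to H_{n-\mu}(N)\cong H^\mu(N)=0.
$$
If $\mu>1$, its second term is zero. If $\mu=1$, its first map is multiplication by $\chi(N)=m+1\ne0$. In both cases $H_{n-\mu}(SN)=0$. The claim follows from \eqref{conn} and \eqref{split}, since $\ev_*[N]\neq0$.

\emph{Step 2: rotation of loops gives a non-zero map $H_{n-1}(\Lambda)\to H_n(\Lambda)$.} The dual operator $\Delta^*$ is a derivation of $H^*(\Lambda)$. The class $\tau=\Delta^*\ev^*x$ restricts on the based loop space to the cohomology suspension of $x$, which is non-zero because $N$ is $\mu$-connected. Since $\mu\le n-1$ and $H^\mu(N)=0$, it follows from \eqref{conn} and \eqref{split} that $\tau|_{\Lambda^a}$ is a non-zero multiple of the Thom class. Therefore
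$$
\Delta^*(\ev^*x^m)=m\,(\ev^*x^{m-1})\,\tau
$$
corresponds on $\Lambda^a$ to a non-zero multiple of the pullback of $x^{m-1}$ to $SN$. This pullback is non-zero, since $H^j(N)\to H^j(SN)$ is injective for $j<n$.

\emph{Step 3: conclusion.} By (V1), \eqref{conn} and Step 1, the map $HF_j(H_a)\to SH_j$ is bijective for $j=n-1$ and $j=n$, and $HF_n(H_a)=\Q e$. By (V2) and Step 2, $\Delta:SH_{n-1}\to SH_n$ is non-zero. Continuation commutes with $\Delta$, so $e=\Delta y$ for some $y\in HF_{n-1}(H_a)$. (In the language of Seidel--Solomon \cite{SS12}, $y$ is a dilation.) Thus $e$ vanishes in $HF_n^{S^1}(H_a)$, and Lemma \ref{lem:floer} gives $c_{HZ}(D_1N)\le a$. Let $a\to l$.
\end{proof}

\subsection{Positive curvature}
\begin{proof}[Proof of Theorem \ref{D}(ii)]
Rescale so that $\kappa=1$. The universal cover is compact, and admissible Hamiltonians lift to admissible Hamiltonians. We may therefore assume that $N$ is simply connected.

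A closed geodesic of length greater than $2\pi$ contains two disjoint arcs of length greater than $\pi$. Each arc supports an $(n-1)$-dimensional space of variations on which the index form is negative definite. So the index is at least $2(n-1)\ge n+2$. For $a>2\pi$ outside the length spectrum, Morse theory gives $H_j(\Lambda,\Lambda^a)=0$ for $j\le n+1$.

By (V1), the cone of the continuation map from the Floer complex of $H_a$ to the complex computing $SH_*$ has no homology in degrees $j\le n+1$. The equivariant cone is filtered by copies of this cone shifted upwards, so it has no homology in these degrees either. Hence $HF_n^{S^1}(H_a)\to SH_n^{S^1}$ is injective. By (V3) and Lemma \ref{lem:floer} we get $c_{HZ}(D_1N)\le a$. The length spectrum has measure zero, so we may let $a\to2\pi$.
\end{proof}

\end{document}
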